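\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\calL{{\cal L}}
\def\calU{{\cal U}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minrank}{\mathrm{minrk}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{{\bf A Topological Bound on Subspace Representations\\ of Kneser Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stahl conjectured in 1976 that $\lceil k/s \rceil (d-2s)+2k$ colors are needed to give every $s$-subset of $[d]$ a set of $k$ colors so that disjoint subsets share no color. Golovnev and Haviv asked whether the same bound holds when the color sets are replaced by $k$-dimensional subspaces and their disjointness by orthogonality. They proved it for $s=2$ and singled out $s=3$ as an open case.
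We settle this case for all $d$ and $k$, over every field, and even for the minrank parameter. The proof applies a Borsuk-Ulam type theorem for a cyclic group of large prime order. It reduces the problem, for every $s$, to finding a geodesic in the boundary of a set family, a step that we complete only for $s \leq 3$.
As an application, we obtain graphs whose orthogonality dimension is $n$ over the complex field and at least $2n-4$ over the reals. This is optimal up to an additive $3$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $\Fset$ be a field. A {\em $k$-fold orthogonal representation} of $G$ in $\Fset^t$ gives each vertex a $k$-dimensional subspace of $\Fset^t$ on which the standard inner product is nondegenerate, in such a way that the subspaces of any two distinct non-adjacent vertices are orthogonal. Over $\C$ we use the Hermitian inner product. We write $\xi^{(k)}_\Fset(G)$ for the least $t$ that allows such a representation. For $k=1$ these are the orthogonal representations of Lov\'asz~\cite{Lovasz79}, and $\xi_\Fset(G)=\xi^{(1)}_\Fset(G)$ is the {\em orthogonality dimension} of $G$.

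Two other parameters enclose this one. From above, there is the multichromatic number $\chi_k(\overline{G})$, the least number of colors with which every vertex can be given $k$ colors so that neighbors in $\overline{G}$ have none in common. From below, there is the $k$-fold version $\minrank^{(k)}_\Fset(G)$ of the minrank parameter of Haemers~\cite{Haemers81}, which underlies the fractional Haemers bound on the Shannon capacity (see~\cite{BukhC19} and Section~\ref{sec:minrank}). Thus
\begin{equation}\label{eq:sandwich}
\minrank^{(k)}_\Fset(G) \leq \xi^{(k)}_\Fset(G) \leq \chi_k(\overline{G}).
\end{equation}

For $d \geq 2s$, the Kneser graph $K(d,s)$ joins two $s$-subsets of $[d]=\{1,\ldots,d\}$ when they are disjoint. Stahl~\cite{Stahl76} proved that
\begin{equation}\label{eq:Stahl}
\chi_k(K(d,s)) \leq \Big\lceil \frac{k}{s} \Big\rceil \cdot (d-2s)+2k,
\end{equation}
and conjectured that equality always holds. The case $k=1$ is the Kneser conjecture, which Lov\'asz~\cite{Lovasz78} deduced from the Borsuk-Ulam theorem. Garey and Johnson~\cite{GareyJ76} treated $s=3$ and $k=4$, and Stahl~\cite{Stahl76,Stahl98} treated all $k$ for $s \leq 3$. An account of the other known cases is given by van den Heuvel and Xu~\cite{HeuvelX24}.

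Much less is known about the two smaller parameters in~\eqref{eq:sandwich}. Haviv~\cite{Haviv19topo} brought topological methods to their study and proved that $\xi_\R(\overline{K(d,s)})=d-2s+2$. Alishahi and Meunier~\cite{AlishahiM21} extended this equality to every field. Golovnev and Haviv~\cite{GolovnevH22} then began the study of larger $k$. They showed that $\xi^{(k)}_\R(\overline{K(d,s)})$ equals the right-hand side of~\eqref{eq:Stahl} for $s=2$. For $s=3$ and $k=4$ they obtained the lower bound $3d/2-O(1)$, and asked whether the exact value is $2d-4$.
As they point out, the proofs for colorings rest on Hilton-Milner type theorems about large color classes, and a representation by subspaces has no color classes to which these could be applied.

\subsection{Subspace Representations of Kneser Graphs}

Our main result answers their question affirmatively, and determines all the parameters in~\eqref{eq:sandwich} for the Kneser graphs of triples.

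\begin{theorem}\label{thm:main}
For every field $\Fset$ and all integers $d \geq 6$ and $k \geq 1$,
\[ \minrank^{(k)}_\Fset(\overline{K(d,3)}) = \xi^{(k)}_\Fset(\overline{K(d,3)}) = \Big\lceil \frac{k}{3} \Big\rceil \cdot (d-6)+2k. \]
In particular, $\xi^{(4)}_\R(\overline{K(d,3)}) = 2d-4$.
\end{theorem}
\noindent
By~\eqref{eq:sandwich}, the theorem contains the results of~\cite{GareyJ76,Stahl98} for $s=3$.

The proof passes through a question on set families in which neither $k$ nor the field appears. We measure the distance between two sets $U$ and $V$ by $|U \sd V|$.

\begin{definition}\label{def:boundary}
Let $\calU$ be a family of subsets of $[d]$, not necessarily monotone. Its {\em boundary graph} $\partial\calU$ has all subsets of $[d]$ as vertices, and has an edge between $U$ and $U \setminus \{a\}$ whenever $U \in \calU$ and $U \setminus \{a\} \notin \calU$.
A path in $\partial\calU$ is a {\em geodesic} if its number of edges equals the distance between its ends.
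For $d > 2s$, the family is {\em $s$-separating} if it contains no set of size at most $s$ and every set of size at least $d-s$.
\end{definition}

The next two theorems hold for every $s$. The first is proved by linear algebra and the second by topology.

\begin{theorem}\label{thm:reduction}
Let $d > 2s \geq 2$, and suppose that the boundary graph of every $s$-separating family of subsets of $[d]$ contains a geodesic with $2s-1$ edges. Then for every field $\Fset$ and every $k \geq 1$,
\[ \minrank^{(k)}_\Fset(\overline{K(d,s)}) \geq \Big\lceil \frac{k}{s} \Big\rceil \cdot (d-2s)+2k. \]
\end{theorem}

\begin{theorem}\label{thm:component}
Let $d > 2s \geq 2$. The boundary graph of every $s$-separating family of subsets of $[d]$ contains a path whose ends are at distance at least $2s-1$.
\end{theorem}

For $s = 3$ we show that the path of Theorem~\ref{thm:component} yields a geodesic with five edges, and this proves Theorem~\ref{thm:main}. We do not settle Stahl's conjecture or its subspace version in general. The last step is the only one missing, and for $s \geq 4$ it needs a new idea (see Remark~\ref{rem:seven}).

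\subsection{Applications}

Theorem~\ref{thm:main} for $k=4$ amplifies a gap of $3$ versus $4$ to a gap of $n$ versus $2n-4$. The amplification goes through the lexicographic product, as in the work of Garey and Johnson~\cite{GareyJ76} on colorings and its adaptation to orthogonal representations in~\cite{Haviv19approx,GolovnevH22}.

\subsubsection{Real versus Complex Representations}

By a result of de Wolf~\cite[Section~8.5]{deWolf01}, the complex orthogonality dimension governs the exact one-round quantum communication complexity of promise equality problems. It is natural to ask how much larger the messages must be if their amplitudes are required to be real.
A graph with $\xi_\C(G)=n$ satisfies $\xi_\R(G) \leq 2n-1$: multiply each vector by a phase that makes its first coordinate real, and separate the real and imaginary parts of the other coordinates. In the opposite direction, Harding and Salinas Schmeis~\cite{HardingS25} found a finite orthogonality configuration in $\C^3$ that cannot be embedded in $\R^3$, and further examples appear in~\cite{NavaraS26}. We show that the simple upper bound is almost attained in every dimension $n \geq 6$.

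\begin{theorem}\label{thm:realcomplex}
For every $n \geq 6$ there exists a finite graph $G$ with $\xi_\C(G)=n$ and $\xi_\R(G) \geq 2n-4$.
\end{theorem}

\subsubsection{Hardness of Approximation}

It is shown in~\cite[Theorem~1.3]{Haviv19approx} that for every fixed graph $F$, it is $\mathsf{NP}$-hard to distinguish the graphs $G$ with $\xi_\R(G) \leq \xi^{(3)}_\R(F)$ from those with $\xi_\R(G) \geq \xi^{(4)}_\R(F)$. Taking $F = \overline{K(t,3)}$ gives the following consequence of Theorem~\ref{thm:main}, which was anticipated in~\cite{GolovnevH22}.

\begin{corollary}
For every $t \geq 6$, it is $\mathsf{NP}$-hard to distinguish the graphs $G$ with $\xi_\R(G) \leq t$ from those with $\xi_\R(G) \geq 2t-4$.
\end{corollary}
\noindent
The corollary is of interest for small $t$. For sufficiently large $t$, an exponential gap was proved by Chawin and Haviv~\cite{ChawinH23}.

\subsection{Outline}
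Section~\ref{sec:prelim} collects what we need about Dold's theorem and the minrank parameter. Section~\ref{sec:top} contains the topological argument and the proof of Theorem~\ref{thm:component}. Theorems~\ref{thm:reduction} and~\ref{thm:main} are proved in Section~\ref{sec:Kneser}, and Theorem~\ref{thm:realcomplex} in Section~\ref{sec:RC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dold's Theorem}

We use the following extension of the Borsuk-Ulam theorem (see also~\cite[Section~6.2]{Matousek03}).

\begin{theorem}[Dold~\cite{Dold83}]\label{thm:Dold}
Let $p$ be a prime, let $X$ be an $m$-connected $\Z_p$-space, and let $Z$ be a finite simplicial complex of dimension at most $m$ with a free simplicial $\Z_p$-action. Then there is no continuous equivariant map from $X$ to $Z$.
\end{theorem}

For a space $Y$, the group $\Z_p$ acts on $Y^p$ by shifting the coordinates cyclically. The fixed points form the {\em diagonal} $\{(y,\ldots,y) \mid y \in Y\}$. We need a standard consequence of Theorem~\ref{thm:Dold}.

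\begin{lemma}\label{lem:diagonal}
Let $p$ be a prime, let $Y$ be a finite simplicial complex of dimension at most $D$, and let $X$ be a $pD$-connected $\Z_p$-space. Then the image of every continuous equivariant map $X \rightarrow Y^p$ meets the diagonal.
\end{lemma}

\begin{proof}
The products of simplices of $Y$ make $Y^p$ a polyhedral complex of dimension at most $pD$, and $\Z_p$ acts simplicially on its barycentric subdivision. The vertices of a simplex of the subdivision are barycenters of cells of distinct dimensions. Hence a group element that maps a simplex to itself fixes each of its vertices. Since $p$ is prime, the action on the subcomplex $Z$ spanned by the non-fixed vertices is therefore free.

A point outside the diagonal has a positive barycentric coordinate at some non-fixed vertex. Deleting its coordinates at the fixed vertices and normalizing the others defines a continuous equivariant map from the complement of the diagonal to $Z$. A map $X \rightarrow Y^p$ that avoids the diagonal would thus contradict Theorem~\ref{thm:Dold}.
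\end{proof}

\subsection{Minrank}\label{sec:minrank}

\begin{definition}
For a graph $G=(V,E)$ and a field $\Fset$, consider the matrices over $\Fset$ that consist of $k \times k$ blocks $M_{u,v}$, $u,v \in V$, such that every $M_{v,v}$ is invertible and $M_{u,v}=0$ for all distinct non-adjacent $u$ and $v$. The smallest rank of such a matrix is denoted by $\minrank^{(k)}_\Fset(G)$.
\end{definition}

Choose a basis in each subspace of a $k$-fold orthogonal representation in $\Fset^t$. The Gram matrix of all the chosen vectors has the above form and has rank at most $t$, which gives the first inequality in~\eqref{eq:sandwich}. The second follows by turning color sets into coordinate subspaces.
We use only the following property of the minrank. For $k=1$ it is the notion of an independent representation studied in~\cite{AlishahiM21}.

\begin{claim}\label{claim:independent}
Let $t = \minrank^{(k)}_\Fset(\overline{K(d,s)})$. Then there are $k$-dimensional subspaces $W_A \subseteq \Fset^t$, one for each $s$-subset $A$ of $[d]$, such that for every $A$,
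\[ W_A \cap \sum_{B:\, A \cap B = \emptyset} W_B = \{0\}. \]
\end{claim}

\begin{proof}
Take a matrix $M$ of rank $t$ as in the definition, identify its column space with $\Fset^t$, and let $W_A$ be the span of the $k$ columns that belong to $A$. Consider the restriction of vectors to the $k$ rows that belong to $A$. It maps $W_A$ isomorphically onto $\Fset^k$, since $M_{A,A}$ is invertible, and it vanishes on $W_B$ for every $B$ disjoint from $A$.
\end{proof}

\section{A Topological Bound on Boundary Graphs}\label{sec:top}

This section is devoted to Theorem~\ref{thm:component}. We derive it from the following statement, which is in the spirit of the Lebesgue covering theorem.

\begin{lemma}\label{lem:labels}
Let $0 \leq D < d$, and let $\lambda$ assign a label to every subset of $[d]$ so that at most $D+1$ distinct labels appear on any chain of subsets. Then there exist $U,V \subseteq [d]$ with $\lambda(U)=\lambda(V)$ and $|U \sd V| \geq d-D$.
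\end{lemma}

The labeling gives rise to a map from the cube $[0,1]^d$ to a complex of dimension $D$. For maps into a general complex, the Borsuk-Ulam theorem needs $2D$ dimensions to produce two points with the same image, and this loss of a factor of $2$ would be fatal here. We look instead for $p$ points with the same image, where $p$ is a large prime. This takes $pD$ dimensions, or $D$ for each point. We arrange the points in a cycle so that consecutive ones are far apart on average.
The growth with $p$ of the equivariant index of spaces of $p$-periodic sequences was considered, for a different purpose, by Tsukamoto, Tsutaya, and Yoshinaga~\cite{TTY22}.

\subsection{Oscillating Sequences}

For $x \in [0,1]^{\Z_p}$, let $\var(x) = \sum_{j \in \Z_p} |x_j - x_{j+1}|$. The next lemma constructs a family of sequences in which each additional dimension costs only one unit of variation. Its proof uses the classical Sturm-Hurwitz argument.

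\begin{lemma}\label{lem:oscillate}
For every odd prime $p$ and every integer $m \geq 0$, there exist an $m$-connected finite CW complex $E$, on which $\Z_p$ acts by permuting cells, and a continuous equivariant map $\psi: E \rightarrow [0,1]^{\Z_p}$, such that for every $i \geq 0$ and every point $c$ of the $i$-skeleton of $E$,
\[ \var(\psi(c)) \geq p-1-i. \]
\end{lemma}

\begin{proof}
Put $\omega = e^{2\pi \sqrt{-1}/p}$ and $r=(p-1)/2$, and fix an integer $N \geq \max(r,m+1)$. Let $\nu_a = r+1-a$ for $1 \leq a \leq r$, and let $\nu_a=1$ for $r<a \leq N$. Take $E$ to be the unit sphere $\S^{2N-1}$ of $\C^N$, which is $m$-connected, and let the generator of $\Z_p$ multiply the $a$th coordinate by $\omega^{\nu_a}$. We give $E$ the cell structure used in the construction of lens spaces~\cite[Example~2.43]{Hatcher02}. The action permutes its cells, and its $(2a-1)$-skeleton is the unit sphere $\S^{2a-1}$ of the first $a$ coordinates.
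For $c \in E$ define $z(c) \in \R^{\Z_p}$ by
\[ z_j(c) = \mathrm{Re} \sum_{b=1}^{r} c_b \cdot \omega^{\nu_b j}. \]
The action of the generator on $c$ shifts this sequence by one place.

Let $a \leq r$ and $c \in \S^{2a-1}$. We claim that $z(c)$ has $2\nu_a$ nonzero entries whose signs alternate in the cyclic order. The frequencies $\pm\nu_1,\ldots,\pm\nu_a$ are distinct modulo $p$ and lie outside the interval $(-\nu_a,\nu_a)$ modulo $p$. Hence $z(c) \neq 0$, and
\begin{equation}\label{eq:orth}
\sum_{j \in \Z_p} z_j(c) \cdot T(2\pi j/p) = 0
\end{equation}
for every trigonometric polynomial $T$ of degree smaller than $\nu_a$. Let $2\ell$ be the number of cyclic sign changes among the nonzero entries of $z(c)$. Placing the $j$th entry at angle $2\pi j/p$, choose in each arc across which the sign changes an angle that is not a multiple of $2\pi/p$, and call these angles $\theta_1,\ldots,\theta_{2\ell}$. The function $T(\theta) = \prod_{u=1}^{2\ell} \sin((\theta-\theta_u)/2)$ is a trigonometric polynomial of degree $\ell$ that vanishes and changes sign exactly at these angles. All the terms in~\eqref{eq:orth} with $z_j(c) \neq 0$ are then nonzero and of the same sign. It follows that $\ell \geq \nu_a$, as claimed.

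By compactness, there is an $\eps>0$ such that for all $a \leq r$ and $c \in \S^{2a-1}$, the $2\nu_a$ alternating entries can be chosen with absolute values at least $\eps$. Let $\psi_j(c)$ be the point of $[0,1]$ closest to $\frac{1}{2}+\frac{z_j(c)}{2\eps}$. The map $\psi$ is continuous and equivariant. For $a \leq r$ and $c \in \S^{2a-1}$, the sequence $\psi(c)$ has $2\nu_a$ entries that alternate cyclically between $0$ and $1$, and so
\[ \var(\psi(c)) \geq 2\nu_a = p+1-2a. \]
If $i<p-1$, then the $i$-skeleton lies in $\S^{2a-1}$ for $a = \lfloor i/2 \rfloor+1 \leq r$, and $p+1-2a \geq p-1-i$. If $i \geq p-1$, there is nothing to prove.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:labels}}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Let $\Delta$ be the largest distance between two sets with the same label. Let $Y$ be the complex of all probability distributions on the labels whose support has size at most $D+1$, so that $\dim Y \leq D$.

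For $x \in [0,1]^d$, pick $\theta \in [0,1)$ uniformly at random and consider the random set $S(x) = \{ i \in [d] \mid x_i > \theta \}$. The expectation of its indicator vector is $x$. Let $f(x)$ be the distribution of $\lambda(S(x))$. The possible values of $S(x)$ form a chain, so $f(x) \in Y$. If the same $\theta$ is used for $x$ and $x'$, then $S(x) \neq S(x')$ with probability at most $\|x-x'\|_1$. Hence $f:[0,1]^d \rightarrow Y$ is continuous.
Moreover,
\begin{equation}\label{eq:fiber}
f(x)=f(x') \quad \Longrightarrow \quad \|x-x'\|_1 \leq \Delta.
\end{equation}
Indeed, if $f(x)=f(x')$, then we can draw a label from this common distribution, and draw sets $U$ and $V$ from the distributions of $S(x)$ and $S(x')$ conditioned on that label. Their indicator vectors have expectations $x$ and $x'$, and they always have the same label. Therefore $\|x-x'\|_1 \leq \mathbb{E}\,|U \sd V| \leq \Delta$.

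Fix a prime $p>d+1$, and let $E$ and $\psi$ be given by Lemma~\ref{lem:oscillate} for $m=pD$. Give $E^d$ the product cell structure and the diagonal action of $\Z_p$, and let $X$ be its $(pD+1)$-skeleton. The space $X$ is invariant under the action. It is $pD$-connected, because $E^d$ is.
For $c=(c^1,\ldots,c^d) \in X$ and $j \in \Z_p$, put
\[ x^j(c) = (\psi_j(c^1),\ldots,\psi_j(c^d)) \in [0,1]^d. \]
The points $c^1,\ldots,c^d$ lie in cells of $E$ whose dimensions add up to at most $pD+1$. By Lemma~\ref{lem:oscillate}, every $c \in X$ satisfies
\begin{equation}\label{eq:far}
\sum_{j \in \Z_p} \|x^j(c)-x^{j+1}(c)\|_1 = \sum_{i=1}^{d} \var(\psi(c^i)) \geq d(p-1)-(pD+1).
\end{equation}

The map $c \mapsto (f(x^j(c)))_{j \in \Z_p}$ from $X$ to $Y^p$ is continuous and equivariant. By Lemma~\ref{lem:diagonal}, there is a point $c \in X$ for which all the $f(x^j(c))$ coincide. For this point, \eqref{eq:fiber} and~\eqref{eq:far} give
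\[ \Delta \geq d-D-\frac{d+1}{p} > d-D-1. \]
Since $\Delta$ is an integer, $\Delta \geq d-D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:component}}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
Let $\calU$ be an $s$-separating family of subsets of $[d]$. Both ends of every edge of $\partial\calU$ have sizes between $s$ and $d-s$. Give one label to all the sets of size at most $s-1$, and a second label to all the sets of size at least $d-s+1$. Label each remaining set by its connected component in $\partial\calU$.

Consider a maximal chain, which consists of $d+1$ sets. Its first $s$ sets share a label, and so do its last $s$ sets. Its set of size $s$ is outside $\calU$ and its set of size $d-s$ is in $\calU$, so between them two consecutive sets form an edge of $\partial\calU$ and share a label as well. The number of labels on the chain is thus at most
\[ (d+1)-2(s-1)-1 = d-2s+2. \]
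Lemma~\ref{lem:labels} with $D=d-2s+1$ yields two sets with the same label at distance at least $2s-1$. Two sets with the first label are at distance at most $2s-2$, and the same holds for the second label. So the two sets lie in one component of $\partial\calU$.
\end{proof}

\section{Subspace Representations of Kneser Graphs}\label{sec:Kneser}

We begin with a few observations on an arbitrary boundary graph $\partial\calU$. All the edges at a member of $\calU$ lead to smaller sets, and all the edges at a non-member lead to larger sets. Consequently, the steps of a path alternately remove and add an element. A component with at least one edge consists of members of $\calU$ of some size $\ell$ and of non-members of size $\ell-1$. In particular, two sets of the same component that are at distance $1$ are adjacent in $\partial\calU$.

\subsection{Proof of Theorem~\ref{thm:reduction}}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
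Put $q=\lceil k/s \rceil$ and $t = \minrank^{(k)}_\Fset(\overline{K(d,s)})$, and assume for contradiction that
\begin{equation}\label{eq:assume}
t < q(d-2s)+2k.
\end{equation}
Let $W_A \subseteq \Fset^t$ be the subspaces of Claim~\ref{claim:independent}. For $U \subseteq [d]$, let $F(U)$ be the sum of the subspaces $W_A$ over all $s$-subsets $A$ of $U$, and let $h(U)=\dim F(U)$. Then $F(U) \subseteq F(V)$ whenever $U \subseteq V$, and
\begin{equation}\label{eq:disjoint}
W_A \cap F(V) = \{0\} \quad \mbox{whenever } A \cap V = \emptyset.
\end{equation}
We have $h(U)=k$ if $|U|=s$. If $|U|=d-s$, then~\eqref{eq:disjoint} with $A=[d] \setminus U$ gives $h(U) \leq t-k$.

Call a step from a set $U$ to a set $U \cup \{a\}$ {\em heavy} if $h(U \cup \{a\})-h(U) \geq q$. Let $\calU$ consist of all the sets of size at least $d-s$, together with all the sets of size at least $s$ from which a set of size $d-s$ can be reached by a sequence of heavy steps. If $\calU$ contained a set of size $s$, then $d-2s$ heavy steps would give $k+q(d-2s) \leq t-k$, contrary to~\eqref{eq:assume}. Hence $\calU$ is $s$-separating.

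Suppose that $U \in \calU$ and $U \setminus \{a\} \notin \calU$. Then $s<|U| \leq d-s$, and the step from $U \setminus \{a\}$ to $U$ cannot be heavy, as otherwise $U \setminus \{a\}$ would belong to $\calU$. So every edge of $\partial\calU$ satisfies
\begin{equation}\label{eq:light}
h(U)-h(U \setminus \{a\}) \leq q-1.
\end{equation}

By hypothesis, $\partial\calU$ contains a geodesic with $2s-1$ edges. Its length is odd, so one of its ends is in $\calU$. Starting from that end, it has the form
\[ U_1,~ V_1,~ U_2,~ V_2,~ \ldots,~ U_s,~ V_s, \qquad \mbox{where } V_i = U_i \setminus \{a_i\} \mbox{ and } V_i \subseteq U_{i+1}. \]
No element is used by two steps of a geodesic. Therefore $A=\{a_1,\ldots,a_s\}$ is an $s$-subset of $U_1$ that is disjoint from $V_s$.

Define $Z_0=W_A$ and $Z_i = Z_{i-1} \cap F(V_i)$ for $i \in [s]$. For every $i \in [s]$ we have $Z_{i-1} \subseteq F(U_i)$. For $i=1$ this holds because $A \subseteq U_1$, and for $i>1$ because $V_{i-1} \subseteq U_i$. By~\eqref{eq:light}, the subspace $F(V_i)$ has codimension at most $q-1$ in $F(U_i)$, so $\dim Z_i \geq \dim Z_{i-1}-(q-1)$. It follows that
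\[ \dim (W_A \cap F(V_s)) \geq \dim Z_s \geq k-s(q-1) > 0, \]
which contradicts~\eqref{eq:disjoint}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to pass from a path to a geodesic. Geodesics in subgraphs of the cube were studied by Leader and Long~\cite{LeaderL14}, who obtained them from a large average degree. Here we obtain one from a large diameter.

\begin{lemma}\label{lem:straighten}
If a boundary graph contains a path whose ends are at distance at least $5$, then it contains a geodesic with $5$ edges.
\end{lemma}

\begin{proof}
Take a shortest path between two given sets at distance at least $5$. Denote its length by $\ell \geq 5$, and let $e_i$ be the element added or removed in its $i$th step. Assume for contradiction that no five consecutive steps form a geodesic.

Consecutive steps use distinct elements, since the path does not backtrack. Steps $i$ and $i+2$ are both additions or both removals, so they can use the same element only if step $i+1$ uses it too, which is impossible. Similarly, steps $i$ and $i+4$ can use the same element only if step $i+1$ or step $i+3$ uses it too, which is again impossible. Thus, within five consecutive steps, an element can be repeated only by two steps whose indices differ by $3$.

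Call an index $i \leq \ell-3$ {\em matched} if $e_i=e_{i+3}$. For each $i \leq \ell-4$, the steps $i,\ldots,i+4$ do not form a geodesic, so at least one of the indices $i$ and $i+1$ is matched. If both were matched, the net effect of these five steps would be to change the single element $e_{i+2}$. The sets before and after them would then be at distance $1$, hence adjacent, contradicting the minimality of the path. So exactly one of $i$ and $i+1$ is matched. This means that the matched indices are precisely the indices in $[\ell-3]$ of one parity, which we call the matched parity.

Pair every matched step $i$ with step $i+3$, whose index has the other parity. The two steps of a pair use the same element and cancel each other. An unpaired step of the matched parity is among the last three steps, and there are at most two such steps. An unpaired step of the other parity is among the first three steps, and again there are at most two. The ends of the path are therefore at distance at most $4$, a contradiction.
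\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from~\eqref{eq:sandwich} and~\eqref{eq:Stahl}, and by~\eqref{eq:sandwich} it suffices to prove the lower bound for the minrank. For $d=6$ the required bound is $2k$, and it follows by applying Claim~\ref{claim:independent} to two disjoint triples. For $d>6$, Theorem~\ref{thm:component} and Lemma~\ref{lem:straighten} show that the boundary graph of every $3$-separating family contains a geodesic with $5$ edges. Theorem~\ref{thm:reduction} completes the proof.
\end{proof}

\begin{remark}\label{rem:seven}
The case $s=4$ calls for a geodesic with $7$ edges, and a component of large diameter need not contain one. Take the ground set $\{a_j,b_j,w_j \mid j \in [m]\}$. Let $\calU$ consist of the sets that contain two of the elements $w_j$, and of the sets that contain, for some $j$, the element $w_j$ and at least one of $a_j$ and $b_j$. Call a set a {\em transversal} if it consists of exactly one element of each pair $\{a_j,b_j\}$.
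The transversals lie in one component of $\partial\calU$, whose diameter is therefore at least $2m$. A path that leaves a transversal first adds some $w_j$, then removes $a_j$ or $b_j$, and then adds one element. After that it can continue only by removing $w_j$. So a geodesic has at most three edges on each side of a transversal. Deleting the transversals breaks the component into stars, hence all its geodesics have at most $6$ edges.
This family is not $4$-separating, and we do not know whether the hypothesis of Theorem~\ref{thm:reduction} holds for $s \geq 4$.
\end{remark}

\section{Real versus Complex Representations}\label{sec:RC}

We first need a separation in dimension $3$. The result of~\cite{HardingS25} concerns embeddings, whereas an orthogonal representation may identify vertices and create additional orthogonal pairs. We therefore include a short derivation from Gleason's theorem. For a line $L$ through the origin of $\C^3$, let $P_L$ denote the orthogonal projection onto $L$.

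\begin{theorem}[Gleason~\cite{Gleason57}]\label{thm:Gleason}
Let $w$ be a non-negative function on the lines through the origin of $\C^3$ whose values on any three pairwise orthogonal lines add up to $1$. Then there is a Hermitian matrix $\rho$ such that $w(L)=\mathrm{tr}(\rho P_L)$ for every $L$.
\end{theorem}

\begin{lemma}\label{lem:gadget}
There exists a finite set $\calL$ of lines through the origin of $\C^3$ for which no map $\phi: \calL \rightarrow \R^3 \setminus \{0\}$ sends every two orthogonal lines to orthogonal vectors.
\end{lemma}

\begin{proof}
Suppose that every finite set of lines admits such a map. We may normalize the vectors to lie on $\S^2$. Each orthogonality requirement is a closed condition, so by Tychonoff's theorem there is a single map $\phi$ from all the lines to $\S^2$ that satisfies all the requirements.

For every unit vector $y \in \R^3$, the function $L \mapsto \langle \phi(L),y \rangle^2$ meets the conditions of Theorem~\ref{thm:Gleason}, and is thus a real linear function of $P_L$. By polarization, so is every entry of the matrix $\phi(L)\phi(L)^T$. We obtain a real linear map $\Phi$ from the Hermitian $3 \times 3$ matrices to the real symmetric $3 \times 3$ matrices with $\Phi(P_L)=\phi(L)\phi(L)^T$ for every $L$.

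Write a Hermitian matrix as $H=\sum_{i=1}^{3} \mu_i P_{L_i}$ for pairwise orthogonal lines $L_i$. The vectors $\phi(L_i)$ are orthonormal, so $\Phi(H)=\sum_{i=1}^{3} \mu_i \phi(L_i)\phi(L_i)^T$ has the same eigenvalues as $H$. Hence $\Phi$ is injective. This is impossible, since it maps a space of dimension $9$ to a space of dimension $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realcomplex}]
Let $\calL$ be as in Lemma~\ref{lem:gadget}, enlarged if necessary to include the three coordinate axes. The vertices of $G$ are the pairs $(A,L)$, where $A$ is a $3$-subset of $[n]$ and $L \in \calL$. Two distinct vertices $(A,L)$ and $(B,L')$ are non-adjacent exactly when $A \cap B = \emptyset$, or when $A=B$ and $L$ is orthogonal to $L'$.

Assign to $(A,L)$ the vector of $\C^n$ that has a nonzero vector of $L$ in the three coordinates of $A$ and zeros elsewhere. This is an orthogonal representation, so $\xi_\C(G) \leq n$.

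Now take any orthogonal representation of $G$ in $\Fset^t$, where $\Fset \in \{\R,\C\}$, and let $W_A$ be the span of the vectors of the vertices $(A,L)$, $L \in \calL$. The subspaces $W_A$ and $W_B$ are orthogonal whenever $A$ and $B$ are disjoint.
If $\Fset=\C$, then $\dim W_A \geq 3$ because $\calL$ includes the axes, and Theorem~\ref{thm:main} gives $t \geq \xi^{(3)}_\C(\overline{K(n,3)})=n$.
If $\Fset=\R$, then $\dim W_A \geq 4$ by Lemma~\ref{lem:gadget}. Choosing a $4$-dimensional subspace in each $W_A$, we conclude from Theorem~\ref{thm:main} that $t \geq \xi^{(4)}_\R(\overline{K(n,3)})=2n-4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlishahiM21}
M.~Alishahi and F.~Meunier.
Topological bounds for graph representations over any field.
{\em SIAM J. Discrete Math.}, 35, 2021. arXiv:1909.06823.

\bibitem{BukhC19}
B.~Bukh and C.~Cox.
On a fractional version of Haemers' bound.
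{\em IEEE Trans. Inform. Theory}, 65, 2019.

\bibitem{ChawinH23}
D.~Chawin and I.~Haviv.
Improved NP-hardness of approximation for orthogonality dimension and minrank.
{\em SIAM J. Discrete Math.}, 37, 2023.

\bibitem{deWolf01}
R.~de~Wolf.
{\em Quantum Computing and Communication Complexity}.
PhD thesis, Universiteit van Amsterdam, 2001.

\bibitem{Dold83}
A.~Dold.
Simple proofs of some Borsuk-Ulam results.
{\em Contemp. Math.}, 19:65--69, 1983.

\bibitem{GareyJ76}
M.~R. Garey and D.~S. Johnson.
The complexity of near-optimal graph coloring.
{\em J. ACM}, 23:43--49, 1976.

\bibitem{Gleason57}
A.~M. Gleason.
Measures on the closed subspaces of a Hilbert space.
{\em J. Math. Mech.}, 6:885--893, 1957.

\bibitem{GolovnevH22}
A.~Golovnev and I.~Haviv.
The (generalized) orthogonality dimension of (generalized) Kneser graphs: Bounds and applications.
{\em Theory of Computing}, 18, 2022. arXiv:2002.08580.

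\bibitem{Haemers81}
W.~Haemers.
An upper bound for the Shannon capacity of a graph.
In {\em Algebraic Methods in Graph Theory}, pages 267--272. North-Holland, 1981.

\bibitem{HardingS25}
J.~Harding and R.~Salinas Schmeis.
Remarks on orthogonality spaces.
arXiv:2505.13871, 2025.

\bibitem{Hatcher02}
A.~Hatcher.
{\em Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem{Haviv19approx}
I.~Haviv.
Approximating the orthogonality dimension of graphs and hypergraphs.
In {\em MFCS}, 2019. arXiv:1906.05005.

\bibitem{Haviv19topo}
I.~Haviv.
Topological bounds on the dimension of orthogonal representations of graphs.
{\em European J. Combin.}, 81, 2019. arXiv:1811.11488.

\bibitem{LeaderL14}
I.~Leader and E.~Long.
Long geodesics in subgraphs of the cube.
{\em Discrete Math.}, 326:29--33, 2014.

\bibitem{Lovasz78}
L.~Lov\'asz.
Kneser's conjecture, chromatic number, and homotopy.
{\em J. Combin. Theory Ser. A}, 25:319--324, 1978.

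\bibitem{Lovasz79}
L.~Lov\'asz.
On the Shannon capacity of a graph.
{\em IEEE Trans. Inform. Theory}, 25:1--7, 1979.

\bibitem{Matousek03}
J.~Matou\v{s}ek.
{\em Using the Borsuk-Ulam Theorem}.
Springer, 2003.

\bibitem{NavaraS26}
M.~Navara and K.~Svozil.
Complex coordinates forced by finite orthogonality hypergraphs in dimension three.
arXiv:2609.20205, 2026.

\bibitem{Stahl76}
S.~Stahl.
$n$-tuple colorings and associated graphs.
{\em J. Combin. Theory Ser. B}, 20:185--203, 1976.

\bibitem{Stahl98}
S.~Stahl.
The multichromatic numbers of some Kneser graphs.
{\em Discrete Math.}, 185:287--291, 1998.

\bibitem{TTY22}
M.~Tsukamoto, M.~Tsutaya, and M.~Yoshinaga.
$G$-index, topological dynamics and the marker property.
{\em Israel J. Math.}, 251, 2022.

\bibitem{HeuvelX24}
J.~van~den Heuvel and X.~Xu.
Multi-colouring of Kneser graphs: Notes on Stahl's conjecture.
arXiv:2407.05730, 2024.

\end{thebibliography}

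\end{document}
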